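\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\snd}{\operatorname{snd}}

\title[Forbidden subset sums and numerical semigroups]{Forbidden subset sums and numerical semigroups:\\ the optimal linear range in the Erd\H{o}s--Graham problem}
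\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(M,n)$ be the largest size of a subset of $\{1,\dots,M\}$ with no subset sum equal to $n$, and let $f_c(n)=F(\floor{cn},n)$. Write $q$ and $p$ for the least positive integer and the least prime not dividing $n$. For $c\le1/9$ and $k=\floor{1/c}$ we prove that
\[
 \frac{f_c(n)}n=\max\Bigl\{\frac cq,\ \frac1p\Bigl(2c-\frac1{p-1}\Bigr),\ \frac1{(k+1)(k+2)},\ c-\frac1{k+1}\Bigr\}+o(1),
\]
with no restriction on $n$. This answers a question of Erd\H{o}s and Graham asymptotically for these $c$ and, by a reflection, for $8/9\le c<1$. For every $c\le1/2$ we show that $f_c(n)/n=c/q+o(1)$ when $(q-1)c\le1$; a recent theorem of Matijasevick required $2^{q-2}c\le1$. We also extend the exact formula $F(M,n)=\floor{M/q}+q-2$ of Alon--Freiman and Conlon--Fox--Pham from $n\ge CM\log M$ down to $n\ge(q-1+\eps)M$, which is best possible for prime $q$. The main tool is an inequality of Cauchy--Davenport type for numerical semigroups.
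\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
A set of positive integers \emph{avoids} $n$ if no sum of distinct elements of it equals $n$. Let $F(M,n)$ be the largest size of a subset of $\{1,\dots,M\}$ that avoids $n$, and put $f_c(n)=F(\floor{cn},n)$. Erd\H{o}s and Graham~\cite{EG80} asked how large $f_c(n)$ is and whether it varies irregularly with $n$; this is Problem~\#361 in~\cite{Bl}. Two parameters of $n$ will appear throughout:
\[
 q=\snd(n)=\min\{d\ge1:\ d\nmid n\},\qquad p=\min\{d\text{ prime}:\ d\nmid n\}.
\]
The number $q$ is a prime power, and $q\le p$.

The range $c\ge1$ is elementary. Matijasevick~\cite[Theorem~1.4]{Ma26} recently proved that, for $c\le1/2$, the ratio $f_c(n)/n$ tends to $c/q$ along $\snd(n)=q$ provided that $2^{q-2}c\le1$, and he obtained a companion result for $c>1/2$. This establishes irregularity. However, for each $c\in(0,1)$ other than $1/2$, it leaves the size of $f_c(n)$ undetermined whenever $q$ is large. We replace the exponential condition by a linear one, and we find out what happens beyond it when $c$ is not too close to $1/2$.

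\subsection{Results}
Our first theorem is exact.

\begin{theorem}[Exact range]\label{thm:exact}
Let $\eps>0$. If $M\ge M_0(\eps)$ and $(q-1+\eps)M\le n\le M^2/(12\log^2M)$, then
\[
 F(M,n)=\floor{M/q}+q-2 .
\]
\end{theorem}

The part $n\ge CM\log M$, with $C$ an absolute constant, is due to Conlon, Fox and Pham~\cite{CFP}. For prime $q$ the factor $q-1$ cannot be lowered, by Proposition~\ref{prop:constructions}(b). The case $q=2$ gives $f_c(n)=\floor{\floor{cn}/2}$ for $c<1$ and all large odd $n$. This proves \cite[Conjecture~9.4]{Ma26}, whose endpoint $c=1$ is covered by \cite[Theorem~1.1]{Ma26}.

For $0<c\le1/2$ and $k=\floor{1/c}$, define
\begin{equation}\label{eq:Phi}
 \Phi(c,n)=\max\Bigl\{\frac cq,\ \ \frac1p\Bigl(2c-\frac1{p-1}\Bigr),\ \ \frac1{(k+1)(k+2)},\ \ c-\frac1{k+1}\Bigr\}.
\end{equation}

\begin{theorem}[Asymptotics]\label{thm:main}
Fix $0<c\le1/2$, put $k=\floor{1/c}$, and let $n\to\infty$.
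\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c\le1/9$, then $f_c(n)/n=\Phi(c,n)+o(1)$.
\item For every $c$,
\[
 \Phi(c,n)-o(1)\le\frac{f_c(n)}n\le\frac{c}{\min\{q,k+1\}}+o(1).
\]
The two bounds agree when $(q-1)c\le1$. They agree for all $n$ when $c=1/k$.
\item If $k\ge6$, then $f_c(n)/n\le\max\{\Phi(c,n),\,3c/(4k)\}+o(1)$. In particular, the formula in \textup{(i)} then holds along $q=k+2$.
\item $f_{1-c}(n)/n=\frac12-c+f_c(n)/n+o(1)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Limit points]\label{cor:limit}
Suppose that $c\le1/9$, or that $c=1/k$ with $k\ge2$. Then the limit points of $f_c(n)/n$ are exactly the values of $\Phi(c,\cdot)$. They are finite in number, and the least of them is
\[
 \max\Bigl\{\frac1{(k+1)(k+2)},\ c-\frac1{k+1}\Bigr\}.
\]
\end{corollary}

Together with Theorem~\ref{thm:main}(iv), this solves \cite[Problem~9.3]{Ma26} for these $c$ and for $1-c$. The next corollary gives the asymptotic size of $F(M,n)$ in the gap between the linear regime and the range of~\cite{CFP}.

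\begin{corollary}\label{cor:gap}
If $n/M\to\infty$ and $n\le M^2/(12\log^2M)$, then
\[
 F(M,n)=(1+o(1))\max\{M/q,\ M^2/n\}.
\]
\end{corollary}

For a prime power $Q$, let $\theta_Q$ be the infimum of those $\theta$ for which $F(M,n)\le M/Q+o(n)$ holds uniformly over $M\le n/\theta$ and $\snd(n)\ge Q$. This is the optimal range constant in the inverse theorem \cite[Theorem~1.2]{Ma26}, if one disregards the explicit bound on the number of summands given there. That theorem says $\theta_Q\le2^{Q-2}$, and \cite[Problem~9.2]{Ma26} asks for the true value.

\begin{corollary}[Optimal threshold]\label{cor:theta}
If $Q+x$ is the least prime that is at least $Q$, then
\[
 \theta_Q=Q-1-\frac{\min\{x(x-1),\,Q-1\}}{Q}.
\]
\end{corollary}

\begin{table}[ht]
\centering
\caption{The range constant for small prime powers.}
\begin{tabular}{@{}lcccccccccc@{}}
\toprule
$Q$ & 2&3&4&5&7&8&9&11&13&16\\
\midrule
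bound of \cite{Ma26} &1&2&4&8&32&64&128&512&2048&16384\\
$\theta_Q$ &1&2&3&4&6&$25/4$&$70/9$&10&12&15\\
\bottomrule
\end{tabular}
\end{table}

We do not solve the Erd\H{o}s--Graham problem for every $c$. By (iv) it suffices to consider $c\le1/2$. The cases that remain have $1/9<c<1/2$, $1/c\notin\Z$, and $n$ divisible by each of $1,\dots,k+1$. There the bounds in (ii) differ by a factor of at most $(k+3)/(k+1)$. Some restriction on $c$ in (i) is necessary, since that formula has counterexamples for each $k\in\{2,3,4,5\}$ (Remark~\ref{rem:fail}).

\subsection{Relation to previous work}
Alon~\cite{Al87} conjectured that $F(M,n)\sim M/q$ when $n$ lies in a polynomial range above $M$. After work of Lipkin~\cite{Li89}, this was proved by Tran, Vu and Wood~\cite{TVW09}. The exact formula of Theorem~\ref{thm:exact}, with its extremal example, was found by Alon and Freiman~\cite{AF88} for $n\ge M^{5/3+o(1)}$ and extended in~\cite{CFP}. The last step of our proof, which uses $q-1$ non-multiples of $q$, is the same as in~\cite{CFP}. The lower bounds behind the first, third and fourth terms of \eqref{eq:Phi} are recorded in~\cite{Ma26}. The set behind the second term combines the multiples of $p$ with a truncated residue class, of the kind used in a colouring in~\cite{CFP}.

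Following~\cite{Al87,Ma26}, we use bounds for progression-free sets to allow repeated summands. This turns the question into a variant of the extremal Frobenius problem. Kneser's theorem was applied to that problem by Erd\H{o}s and Graham~\cite{EG72}, and the basic sharp bound is due to Dixmier~\cite{Di90}; see also~\cite{Le96,CHMZ}. Our Corollary~\ref{cor:dixmier} is in essence Dixmier's bound, and it suffices for Theorem~\ref{thm:main}(ii).

Dixmier counts the elements of a semigroup in the windows $((j-1)l,jl]$, where $l$ is the largest generator. For the finer results we need windows in arbitrary positions and smaller moduli, and Lemma~\ref{lem:CD} provides them. The idea of offsetting the loss in Kneser's theorem by locating the first element of each residue class comes from this literature. For semigroups of real numbers, where subgroups play no role, related arguments appear in Bleichenbacher's theorem (see~\cite{LP19}) and in work of Lev~\cite{Le06}. Lev determined the largest number that can be omitted when the generators form an open subset of $(0,1)$ of given measure at most $0.1$. In our problem the omitted number is prescribed, and its divisors affect the answer.

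\subsection{Organization}
Section~\ref{sec:prelim} reduces the problem to semigroups, and Section~\ref{sec:packing} proves the inequality on which everything else rests. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}, and Theorem~\ref{thm:main} and the corollaries in Section~\ref{sec:asymp}. Section~\ref{sec:open} proposes an answer for all $c$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Intervals may have real endpoints and always denote sets of integers. We write $jX$ for the $j$-fold sumset of $X$. A \emph{monoid} is a set of nonnegative integers that contains $0$ and is closed under addition. Let $G(M,n)$ be the maximum of $\card{S\cap[1,M]}$ over monoids $S$ with $n\notin S$.

Given a monoid $S$, a real number $u\ge0$ and an integer $d\ge1$, put
\[
 s(u)=\card{S\cap[1,u]},\qquad g(u)=\gcd(S\cap[0,u]),
\]
with $\gcd\{0\}=0$. Let $\nu_d(u)$ be the number of \emph{nonzero} residue classes modulo $d$ that meet $S\cap[0,u]$. If $0\ne a\in S$, then each class modulo $a$ that meets $S\cap[0,u]$ has exactly one element in $S\cap(u-a,u]$. Hence
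\begin{equation}\label{eq:window}
 s(u)=\nu_a(u)\quad(0\le u<a),\qquad s(u)=\nu_a(u)+1+s(u-a)\quad(u\ge a).
\end{equation}

\subsection{Passing to monoids}
The first lemma uses the argument of \cite[Proposition~2.5]{Al87} and \cite[Lemma~2.2]{Ma26}. We combine it with the theorem of Kelley and Meka~\cite{KM23}, which implies that the largest size $r_3(n)$ of a subset of $[1,n]$ without three-term progressions is $O_K(n/\log^Kn)$ for every $K$.

\begin{lemma}[Reduction]\label{lem:reduce}
Let $K>0$ and $n\ge2$. If $A\subseteq[1,n]$ avoids $n$, then one can delete $O_K(n/\log^Kn)$ elements from $A$ so that the rest generates a monoid not containing $n$. Consequently, for $M\le n$,
\[
 G(M,n)\le F(M,n)\le G(M,n)+O_K(n/\log^Kn).
\]
\end{lemma}

\begin{proof}
Put $m=\ceil{\log^Kn}$. Let $C$ consist of the elements of $A$ that are midpoints of fewer than $m$ pairs of distinct elements of $A$. Then $C$ contains at most $m\card C$ three-term progressions. Keep each element of $C$ independently with probability $\rho=(2m)^{-1/2}$, and then delete one point from each surviving progression. On average at least $\rho\card C/2$ points remain. Thus $\card C\le2\sqrt{2m}\,r_3(n)=O_K(n/\log^Kn)$.

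Let $A'=\{x\in A\setminus C:\ x\ge n/m\}$, and suppose that $n$ is a sum of elements of $A'$. There are at most $m$ summands. While some value $x$ is repeated, replace two copies of it by a pair from $A$ that has midpoint $x$ and is disjoint from the other summands. The new summands occur only once, so repeated values always lie in $A'$. Each such value has at least $m$ disjoint pairs, so the replacement is possible. Every step increases the number of distinct values. We end with $n$ written as a sum of distinct elements of $A$, a contradiction.
\end{proof}

\begin{lemma}[Reflection]\label{lem:reflect}
For integers $M,n$ with $n/2\le M<n$,
\[
 G(M,n)=G(n-M-1,n)+M-\floor{n/2}.
\]
\end{lemma}

\begin{proof}
A monoid $S$ with $n\notin S$ does not contain $n/2$, and it contains at most one member of each pair $\{x,n-x\}$ with $n/2<x\le M$. This gives the upper bound. For the lower bound, enlarge $S$ to $S\cup\{x>n/2:\ n-x\notin S\}$. This is again a monoid, it does not contain $n$, and it meets every such pair.
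\end{proof}

\subsection{Sumsets}
Kneser's theorem~\cite{Kn53} states that if $X_1,\dots,X_j$ are nonempty subsets of a finite abelian group and $H$ is the stabilizer of their sum, then
\[
 \card{X_1+\dots+X_j}\ge\sum_{i}\card{X_i+H}-(j-1)\card H .
\]

\begin{lemma}\label{lem:kneser}
Let $X_1,\dots,X_j\subseteq\Z/e\Z$ each contain $0$, and suppose that their sum misses the class of $n$. Then there is $d\mid e$ with $d\nmid n$ such that, if $X_i$ meets $m_i$ nonzero classes modulo $d$, then $\sum_im_i\le d-2$.
\end{lemma}

\begin{proof}
Let $d$ be the index of the stabilizer of the sum. The sum is a union of at least $1+\sum_i m_i$ classes modulo $d$. It contains the zero class and misses the class of $n$.
\end{proof}

We also quote the following elementary fact.

\begin{lemma}[{\cite[Lemma~2.3]{Ma26}}]\label{lem:central}
Let $L\ge1$ and $B\subseteq[0,L]$, with $0,L\in B$ and $L\le2\card B-4$. Put $\gamma=2L+2-2\card B\ge0$. Then $[\gamma,hL-\gamma]\subseteq hB$ for every integer $h\ge2$.
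\end{lemma}

\section{The packing inequality}\label{sec:packing}

In this section $S$ is a monoid with $n\notin S$. For a fixed nonzero $a\in S$, let $W(u)$ be the image of $S\cap[0,u]$ in $\Z/a\Z$. Thus $\card{W(u)}=\nu_a(u)+1$ and $W(u_1)+W(u_2)\subseteq W(u_1+u_2)$. The next lemma shows that the Cauchy--Davenport inequality holds for this family, even when $a$ is composite, unless a subgroup comes from a common divisor of $S\cap[0,a]$.

\begin{lemma}\label{lem:CD}
Let $u_1,u_2\ge0$, and let $d$ be the index in $\Z/a\Z$ of the stabilizer of $W(u_1)+W(u_2)$. If $d\nmid g(a)$, then
\[
 \nu_a(u_1+u_2)\ge\nu_a(u_1)+\nu_a(u_2).
\]
\end{lemma}

\begin{proof}
Put $X=W(u_1)+W(u_2)$, and choose $b\in S\cap[1,a]$ with $d\nmid b$. Since $X+b\neq X$, there are $x_i\in S\cap[0,u_i]$ with $x_1+x_2+b\notin X$. Then the whole class $\mathcal C$ of $x_1+x_2+b$ modulo $d$ is disjoint from $X$.

Let $P_i=\{z\in S\cap[0,u_i]:\ z\equiv x_i\pmod d\}$. If $z\in P_i$ and $z+b\le u_i$, then $z+b+x_{3-i}$ lies in both $X$ and $\mathcal C$, which is impossible. So $P_i\subseteq(u_i-b,u_i]$. In particular, the elements of $P_i$ are distinct modulo $a$. The class of $x_i$ modulo $d$ therefore contains exactly $a/d-\card{P_i}$ residues outside $W(u_i)$, and Kneser's theorem gives
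\begin{equation}\label{eq:CD1}
 \card X\ge\card{W(u_1)}+\card{W(u_2)}+a/d-\card{P_1}-\card{P_2}.
\end{equation}

Put $z_2=\min P_2$ and $w=u_2-z_2$. Then $0\le w<b$ and $\card{P_2}\le\floor{w/d}+1$. All but at most $\ceil{(b-w)/d}$ elements $z\in P_1$ satisfy $z\le u_1-(b-w)$. For these $z$, the numbers $z+z_2+b$ lie in $S\cap[0,u_1+u_2]$ and in $\mathcal C$, and they are distinct modulo $a$. Hence
\[
 \card{W(u_1+u_2)}\ge\card X+\card{P_1}-\ceil{(b-w)/d}.
\]
Finally, $\floor{w/d}+\ceil{(b-w)/d}\le\ceil{b/d}\le a/d$. Combining these estimates with \eqref{eq:CD1} gives $\card{W(u_1+u_2)}\ge\card{W(u_1)}+\card{W(u_2)}-1$.
\end{proof}

\begin{proposition}[Packing inequality]\label{prop:packing}
Let $0\ne a\in S$, and let $u_1,\dots,u_j\ge0$ satisfy $u_1+\dots+u_j<n+a$. Then
\[
 \sum_i\nu_d(u_i)\le d-2
\]
holds either for $d=a$, or for some $d\mid g(a)$ with $d\nmid n$. In particular, it holds for $d=a$ whenever $g(a)\mid n$.
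\end{proposition}

\begin{proof}
Put $U_i=u_1+\dots+u_i$. An element of $S\cap[0,U_j]$ congruent to $n$ modulo $a$ would be at most $n$, and adding copies of $a$ to it would give $n\in S$. So $W(U_j)$ misses the class of $n$, and $\nu_a(U_j)\le a-2$. If Lemma~\ref{lem:CD} applies to every pair $(U_{i-1},u_i)$, we may therefore take $d=a$.

Otherwise, for some $i$, the set $W(U_{i-1})+W(u_i)$ is a union of classes modulo some $e\mid g(a)$. The same is then true of $W(U_{i-1})+W(u_i)+\dots+W(u_j)$. This last set contains $W(u_1)+\dots+W(u_j)$ and is contained in $W(U_j)$. Hence the images of $W(u_1),\dots,W(u_j)$ in $\Z/e\Z$ have a sum that misses $n$, and Lemma~\ref{lem:kneser} supplies $d$.
\end{proof}

\begin{corollary}\label{cor:dixmier}
Let $0<t<n$ and $k=\floor{n/t}$. Then $s(t)\le t/\min\{q,k+1\}+1$.
\end{corollary}

\begin{proof}
If $g(t)\nmid n$, then $s(t)\le t/q$. Otherwise let $l=\max(S\cap[1,t])$, so that $g(l)\mid n$. We have $kl\le n$, and $kl\ne n$ because $kl\in S$. Proposition~\ref{prop:packing}, with $a=l$ and $k+1$ copies of $l$, gives $(k+1)(s(l)-1)\le l-2$.
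\end{proof}

\begin{corollary}\label{cor:half}
If $y\notin S$ is a positive multiple of $d$, then for all $u>0$,
\[
 \card{S\cap d\Z\cap[1,u]}\le\frac{u-\frac12\min\{u,y\}}d+1 .
\]
\end{corollary}

\begin{proof}
For $u<y$, apply Corollary~\ref{cor:dixmier} to the monoid $\{x:dx\in S\}$, which does not contain $y/d$. For $u\ge y$, use the fact that $x$ and $y-x$ cannot both lie in $S$.
\end{proof}

In Section~\ref{sec:asymp} it will be convenient to absorb large $d$ into an error term.

\begin{corollary}\label{cor:robust}
Let $a\in S\cap[1,n]$, and let $u_1,\dots,u_j\ge0$ satisfy $u_1+\dots+u_j<n+a$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_i\nu_a(u_i)\le a+j\sqrt n$.
\item There is $d\le\sqrt n$ with $d\mid g(a)$, $d\nmid n$ and $\sum_i\nu_d(u_i)\le d-2$.
\end{enumerate}
If \textup{(b)} holds with $j\ge2$ and $u_1=\dots=u_j=u$, then every subinterval of $[0,u]$ of length $w$ contains at most $w\max\{1/q,\,2/(j+2)\}+\sqrt n$ elements of $S$.
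\end{corollary}

\begin{proof}
Take $d$ from Proposition~\ref{prop:packing}. If $d=a$, then (a) holds. If $d>\sqrt n$, then (a) follows from $\nu_a(u_i)\le(\nu_d(u_i)+1)a/d$. Otherwise (b) holds.

For the last statement put $m=\nu_d(u)$. The interval contains at most $(m+1)(w/d+1)$ elements of $S$, and $m+1\le\sqrt n$. If $m=0$, then $(m+1)/d\le1/q$. If $m\ge1$, then $(m+1)/d\le(m+1)/(jm+2)\le2/(j+2)$.
\end{proof}

\section{The exact range: proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We may assume that $\eps\le1$. Put $L=\log M$. By \cite{CFP}, the formula holds for $CML\le n\le M^2/(12L^2)$, so we may also assume that $n\le ML^2$. Then $q\le2L^2$.

For the lower bound we recall the example of~\cite{AF88}. Let $f\in[1,q-1]$ be the residue of $n$ modulo $q$. To the multiples of $q$ in $[1,M]$, add $f-1$ elements congruent to $1$ and $q-f-1$ elements congruent to $-1$. Every subset sum is congruent to an integer in $[f+1-q,f-1]$, and hence differs from $n$.

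For the upper bound, suppose that $A\subseteq[1,M]$ avoids $n$ and that $\card A\ge\floor{M/q}+q-1$. Put $E=M/L^7$, so that $q^3E=o(M)$. By Lemma~\ref{lem:reduce}, there is $A'\subseteq A$ with $\card{A'}\ge M/q-E$ that generates a monoid $S$ with $n\notin S$. Since $n>(q-1)M$, Corollary~\ref{cor:dixmier} gives
\begin{equation}\label{eq:near}
 s(u)\le u/q+1\quad(0\le u\le M),\qquad\text{while}\qquad s(M)\ge M/q-E .
\end{equation}

\emph{Step 1: $g(M)\nmid n$.} Suppose that $g(M)\mid n$. Call a nonzero $a\in S$ \emph{good} if $g(a)\mid n$. Every element of $S$ larger than a good element is good. Put $r=\eps M/2$, so that $(q-1)M+2r\le n$.

The largest element $l$ of $S\cap[1,M]$ is good, and $l>M-r\ge r$ by \eqref{eq:near}. Apply Proposition~\ref{prop:packing} with modulus $l$ to $q$ copies of $l$ and one copy of $r$. It gives $q(s(M)-1)+s(r)\le M$, and therefore
\[
 s(r)\le q(E+1).
\]

Next let $a$ be the least good element exceeding $M-r$. Since $qM<n+a$, the same proposition gives $\nu_a(M)\le a/q$. By \eqref{eq:window}, $s(M)\le a/q+1+s(r)$. Comparing with \eqref{eq:near}, we find that $M-a=O(q^2E)$.

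If some good element is at most $M-r$, then $S$ has no element in $(M-r,a)$, and so $s(a-1)\le(M-r)/q+1$. If not, then $g(a-1)\nmid n$, and so $s(a-1)\le s(r)+(M-r)/q+1$. In either case
\[
 s(M)\le s(a-1)+M-a+1\le(M-r)/q+O(q^2E).
\]
This contradicts \eqref{eq:near}, because $q^3E=o(r)$.

\emph{Step 2: the multiples of $q$.} By Step~1, $g(M)\ge q$. We also have $M/g(M)\ge s(M)>M/(q+1)$, so $g(M)=q$. Hence $A'\subseteq q\Z$, and $A$ contains all but at most $E$ of the multiples of $q$ in $[1,M]$.

\emph{Step 3: correcting the residue.} The set $A$ contains $q-1$ elements $x_1,\dots,x_{q-1}$ that are not divisible by $q$. Let $\Sigma_i\subseteq\Z/q\Z$ be the set of subset sums of $x_1,\dots,x_i$, including the empty sum. If $\Sigma_i\neq\Sigma_{i-1}$ for every $i$, then $\Sigma_{q-1}=\Z/q\Z$. Otherwise some $\Sigma_{i-1}$ is invariant under adding $x_i$, so it contains a nontrivial subgroup.

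Write $q$ as a power of a prime $\ell$. Every nontrivial subgroup of $\Z/q\Z$ contains $q/\ell$, and $q/\ell$ divides $n$. So in both cases some of the $x_i$ have a sum $\sigma\equiv n\pmod q$. The number $y=n-\sigma$ is a multiple of $q$, and $\eps M\le y\le ML^2$.

\emph{Step 4: representing $y$.} Splitting $y$ into nearly equal parts if $y>M$, write it as a sum of at most $2L^2$ multiples of $q$ from $[\eps M/3,M]$. Each part has at least $\eps M/(6q)-1>E+4L^2$ pairwise disjoint representations as a sum of two distinct positive multiples of $q$. By Step~2 we can choose one representation of each part greedily, using distinct elements of $A$. Together with Step~3, this writes $n$ as a sum of distinct elements of $A$, a contradiction.\qed

\section{Asymptotics for \texorpdfstring{$0<c<1$}{0<c<1}}\label{sec:asymp}

\subsection{Upper bounds}
We write $X\lesssim Y$ to mean $X\le Y+O(\sqrt n)$ with an absolute implied constant.

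\begin{proposition}\label{prop:upper}
Let $k\ge6$ be an integer, let $kt<n<(k+1)t$, and suppose that $q\ge k+2$. Put $\Psi=n\,\Phi(t/n,n)$. Then every monoid $S$ with $n\notin S$ satisfies
\begin{equation}\label{eq:goal}
 s(t)\lesssim\max\Bigl\{\Psi,\ \frac{3t}{4k}\Bigr\}.
\end{equation}
\end{proposition}

We keep these hypotheses for the rest of the subsection. We may assume that $2k\le\sqrt n$, since otherwise $t<2\sqrt n$. Put
\[
 T=\frac n{(k+1)(k+2)},\qquad \phi(d)=\frac1d\Bigl(2t-\frac n{d-1}\Bigr),
\]
so that $\Psi=\max\{t/q,\ \phi(p),\ T,\ t-n/(k+1)\}$. Note that
\begin{equation}\label{eq:mono}
 \phi(d)-\phi(d+1)=\frac2{d(d+1)}\Bigl(t-\frac n{d-1}\Bigr)\ge0\qquad(d\ge k+2).
\end{equation}

Call a positive integer $d$ \emph{thin} if
\[
 d\le\sqrt n,\qquad d\nmid n,\qquad S\cap[0,t/2]\subseteq d\Z,\qquad k\,\nu_d(t)\le d-2 .
\]
The arithmetic examples have a thin modulus, and we treat that case first. If there is no thin modulus, we argue according to the position of the least positive element of $S$.

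\begin{lemma}\label{lem:thin}
If a thin integer exists, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Let $d$ be the least thin integer, and put $m=\nu_d(t)$. Then $d\ge q$ and $d\ge km+2$. Let $\psi_1<\dots<\psi_m$ be the least elements of $S$ in the $m$ nonzero classes that meet $S\cap[0,t]$. They all lie in $(t/2,t]$.

Let $y$ be the supremum of the positive multiples of $d$ that are not in $S$, with $y=0$ if there are none. We count each class separately, using Corollary~\ref{cor:half} for the zero class. This gives
\begin{equation}\label{eq:classes}
 s(t)\lesssim\frac1d\Bigl(t-\frac12\min\{t,y\}+\sum_{i=1}^m(t-\psi_i)\Bigr).
\end{equation}
If $m=0$, the right side is at most $t/q$. If $m\ge4$, it is at most $(m+2)t/(2km)\le3t/(4k)$. If $y>t$, it is at most $(m+1)t/(2d)$, which is at most $t/q$ for $m=1$ and at most $3t/(4k)$ for $m\ge2$. So assume that $1\le m\le3$ and $y\le t$. Since $n\notin S$, the definition of $y$ shows that
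\begin{equation}\label{eq:late}
 x\in S\ \text{ and }\ x\equiv n\pmod d\qquad\Longrightarrow\qquad x\ge n-y .
\end{equation}

\emph{Case $m=1$.} Put $b=\psi_1$ and $e=\gcd(b,d)$. If $e\nmid n$, then $s(t)\le t/e\le t/q$. Otherwise there is $f$ with $1\le f<d/e$ and $fb\equiv n\pmod d$. By \eqref{eq:late}, $fb+y\ge n$. Since $b+y\le2t<n$, we have $f\ge2$, and so $b+y/2\ge n/f$. Now \eqref{eq:classes} gives
\[
 s(t)\lesssim\frac{2t-n/f}d .
\]
Suppose first that $f\le d-3$. The inequality $(f-k-1)(f-k-2)\ge0$ holds for every integer $f$, and it rearranges to $2n/(k+1)-n/f\le(f+1)T$. Hence
\[
 2t-\frac nf\le2\Bigl(t-\frac n{k+1}\Bigr)+(f+1)T\le(f+3)\Psi\le d\,\Psi .
\]
Suppose instead that $f\ge d-2$. Since $d\ge8$, this forces $e=1$, and then $\gcd(n,d)=\gcd(f,d)\le2$. If $\gcd(n,d)=1$, then $d\ge p$, and $s(t)\lesssim\phi(d)\le\phi(p)$ by \eqref{eq:mono}. If $\gcd(n,d)=2$, then $d/2$ is coprime to $n$, because $4\mid n$. So $d\ge2q$ and $s(t)\lesssim2t/d\le t/q$.

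\emph{Case $m\in\{2,3\}$.} Put $\psi=\psi_m$, and let $j$ be the largest integer with $j\psi<n-y$. We claim that $mj\le d-2$. This is clear if $j\le k$, so let $j>k$. By \eqref{eq:late}, the $j$-fold sumset of $\{0,\psi_1,\dots,\psi_m\}$ misses $n$ modulo $d$. Lemma~\ref{lem:kneser} gives $d'\mid d$ with $d'\nmid n$ and $j\nu_{d'}(t)\le d'-2$. Such a $d'$ is thin, so $d'=d$, and the claim follows.

Put
\[
 n'=n-\frac{m-2}m\,\psi,\qquad X=\frac{m+3}2\,t-\psi .
\]
Since $j\ge(n-y)/\psi-1$, the claim gives $d\ge m(n'-y)/\psi$. The bracket in \eqref{eq:classes} is at most $X-y/2$. Moreover $X\le5t/2\le n'/2$, because $k\ge6$. Therefore
\[
 s(t)\lesssim\frac\psi m\cdot\frac{X-y/2}{n'-y}\le\frac{\psi X}{mn'}\le\frac{(m+1)\,t}{2(mk-m+2)} .
\]
In the last step we used that $\psi X$ is increasing in $\psi$ for $\psi\le t$, and that $mn'\ge(mk-m+2)t$. The final expression equals $3t/(4k)$ for $m=2$. For $m=3$ it equals $2t/(3k-1)$, which is smaller.
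\end{proof}

From now on assume that no thin integer exists. Let $a\in S\cap[1,t]$ be such that $S$ has no element in $(a,t/2]$. Apply Corollary~\ref{cor:robust} to $k$ copies of $t$ and one copy of $a$. Alternative (b) would produce a thin integer. So (a) holds, and
\begin{equation}\label{eq:top}
 \nu_a(t)\lesssim\frac{a-s(a)}k .
\end{equation}

\begin{lemma}\label{lem:large}
If no thin integer exists and $s(t/2)=0$, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
We may assume that $s(t)>0$. Let $a\in(t/2,t]$ be the least positive element of $S$. By \eqref{eq:window}, $s(u)=\nu_a(u)+1$ for $a\le u\le t$.

\emph{Case $a\le3t/4$.} Here \eqref{eq:top} gives $s(t)\lesssim3t/(4k)$.

\emph{Case $3t/4<a\le n/(k+2)$.} Put $u=\min\{t,\ (n+a-1)/(k+1)\}$, so that $a\le u\le4a/3$. Apply Corollary~\ref{cor:robust} to $k+1$ copies of $u$. In alternative (a) we get $s(u)\lesssim a/(k+1)$. In alternative (b), its last statement applied to $[a,u]$ gives $s(u)\lesssim2(u-a)/(k+1)\le a/(k+1)$. Thus
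\[
 s(t)\lesssim\frac a{k+1}+t-u\lesssim\max\Bigl\{\frac a{k+1},\ t-\frac n{k+1}\Bigr\}\le\Psi .
\]

\emph{Case $a>n/(k+2)$.} Put $l=\max(S\cap[1,t])$, $L=l-a$ and $x=n/(k+1)$. Then $l-x\le\Psi$ and $x-a<T\le\Psi$, so $L\le2\Psi$. If $L>2s(t)-4$, we are done.

Otherwise apply Lemma~\ref{lem:central} to $(S\cap[a,l])-a$, with $h=k+1$ and $\gamma=2L+2-2s(t)$. It shows that $S$ contains $[(k+1)a+\gamma,\ (k+1)l-\gamma]$. As $n\notin S$, we get $\gamma>(k+1)\min\{x-a,\,l-x\}$. Since $\gamma\ge0$, it follows that $\gamma/2\ge\min\{x-a,\,l-x\}$. Hence
\[
 s(t)=L+1-\gamma/2\le\max\{l-x,\,x-a\}+1\le\Psi+1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
If no thin integer exists and $s(t/2)>0$, then $s(t)\lesssim3t/(4k)$.
\end{lemma}

\begin{proof}
Let $a=\max(S\cap[1,t/2])$. Since $2a\in S$, we have $t/4<a\le t/2$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:low}
 s(u)\lesssim\frac u{2k}\qquad(0\le u\le t/2).
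\end{equation}
It suffices to consider $1\le u\le a$. Write $g=g(a)$.

Suppose that $g\mid n$. Put $j=\floor{(2k+1)a/u}$, so that $j\ge2ka/u$ and $ju\le kt+a<n+a$. Proposition~\ref{prop:packing} gives $s(u)\le\nu_a(u)+1\le a/j+1$, which proves \eqref{eq:low}.

Suppose now that $g\nmid n$, so that $g\ge k+2$. If $g\ge2k$, then \eqref{eq:low} is immediate. If some multiple of $g$ larger than $t/2$ is not in $S$, then \eqref{eq:low} follows from Corollary~\ref{cor:half}. In the remaining case, $g<2k$, and every element of $S$ congruent to $n$ modulo $g$ is at least $n-t/2>(k-1)t$. So the $(k-1)$-fold sumset of $S\cap[0,t]$ misses $n$ modulo $g$. Lemma~\ref{lem:kneser} gives $d\mid g$ with $d\nmid n$ and
\[
 (k-1)\nu_d(t)\le d-2<2k-2 .
\]
Thus $\nu_d(t)\le1$. As $k+2\le d<2k\le\sqrt n$, the integer $d$ is thin, contrary to our assumption. This proves \eqref{eq:low}.

\emph{Step 2.} Put $j=\floor{(kt+a)/(t-a)}$. Then $j(t-a)<n+a$, and
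\begin{equation}\label{eq:j}
 j>\frac{(k-1)t+2a}{t-a},\qquad j+2>\frac{(k+1)t}{t-a}>\frac{4k}3 .
\end{equation}
Apply Corollary~\ref{cor:robust} to $j$ copies of $t-a$.

In alternative (b), the second inequality in \eqref{eq:j} gives $\card{S\cap(t/2,t-a]}\lesssim\frac3{2k}(t/2-a)$. By \eqref{eq:window}, \eqref{eq:top} and \eqref{eq:low},
\[
 s(t)\lesssim\nu_a(t)+s(t-a)\lesssim\frac ak+\frac a{2k}+\frac3{2k}\Bigl(\frac t2-a\Bigr)=\frac{3t}{4k}.
\]

In alternative (a), write $a=(\frac12-\delta)t$ with $0\le\delta<\frac14$. The first inequality in \eqref{eq:j} gives
\[
 \nu_a(t-a)\lesssim\frac aj\le\frac{\frac14-\delta^2}{k-2\delta}\,t\le\Bigl(\frac1{4k}+\frac\delta{k^2}\Bigr)t .
\]
The last step holds because $(k-2\delta)\bigl(\frac1{4k}+\frac\delta{k^2}\bigr)=\frac14+\frac\delta{2k}-\frac{2\delta^2}{k^2}\ge\frac14-\delta^2$.

Put $\sigma=s(t-2a)$. Since $t-2a=2\delta t<t/2$, we have $\sigma\le s(a)$, and $\sigma\lesssim\delta t/k$ by \eqref{eq:low}. Using \eqref{eq:window} twice and then \eqref{eq:top}, we obtain
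\begin{align*}
 s(t)&\lesssim\nu_a(t)+\nu_a(t-a)+\sigma
 \lesssim\frac ak+\nu_a(t-a)+\Bigl(1-\frac1k\Bigr)\sigma\\
 &\lesssim\Bigl(\frac{\frac12-\delta}k+\frac1{4k}+\frac\delta{k^2}+\frac\delta k-\frac\delta{k^2}\Bigr)t=\frac{3t}{4k}.\qedhere
\end{align*}
\end{proof}

Lemmas~\ref{lem:thin}, \ref{lem:large} and \ref{lem:small} together prove Proposition~\ref{prop:upper}.

\subsection{Constructions}

\begin{proposition}\label{prop:constructions}
The following sets avoid $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The multiples of $q$.
\item For any prime $P\nmid n$, the set
\[
 \bigcup_{i=0}^{P-1}\Bigl\{x>\frac{in}{P-1}:\ x\equiv-in\pmod P\Bigr\}.
\]
It has at least $\frac1P\bigl(2M-\frac n{P-1}\bigr)-2$ elements in $[1,M]$.
\item For any integer $m\ge1$, the set
\[
 R_m=\bigcup_{j\ge1}\Bigl(\frac{jn}{m+1},\ \frac{jn}m\Bigr).
\]
\end{enumerate}
Consequently $F(\floor{cn},n)\ge n\,\Phi(c,n)-O(1)$, uniformly for $0<c\le1/2$.
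\end{proposition}

\begin{proof}
Part (a) is immediate. In (b), if a sum is congruent to $n$ modulo $P$, then the indices $i$ of its terms add up to a number congruent to $-1$. That number is at least $P-1$, so the sum exceeds $n$. The size bound counts the classes $i=0$ and $i=1$. In (c), the set $R_m$ is closed under addition, and $n\in R_m$ would require an integer $j$ with $m<j<m+1$.

The four terms of \eqref{eq:Phi} come, in order, from (a), from (b) with $P=p$, and from the first intervals of $R_{k+1}$ and $R_k$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and the corollaries}
Let $\lambda$ denote the larger of the last two terms of \eqref{eq:Phi}. Since
\[
 c=(k+2)\cdot\frac1{(k+1)(k+2)}+\Bigl(c-\frac1{k+1}\Bigr),
\]
we have
\begin{equation}\label{eq:base}
 \Phi(c,n)\ge\lambda\ge\frac c{k+3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound comes from Proposition~\ref{prop:constructions}. By Lemma~\ref{lem:reduce}, it suffices to prove the upper bounds for $s(cn)$, where $S$ is a monoid with $n\notin S$.

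The upper bound in (ii) is Corollary~\ref{cor:dixmier}. If $(q-1)c\le1$, then $q\le k+1$, and the bound is the first term of \eqref{eq:Phi}. If $c=1/k$ and $q>k+1$, it is $c/(k+1)=c-1/(k+1)$, the fourth term. So the bounds agree in both cases.

In all other cases $kcn<n<(k+1)cn$ and $q\ge k+2$. Proposition~\ref{prop:upper} then gives the bound in (iii). For $k\ge6$ we have $3/(4k)\le1/(k+2)$, which proves the assertion about $q=k+2$. For $k\ge9$ we have $3/(4k)\le1/(k+3)$, so (i) follows from \eqref{eq:base}. Finally, (iv) follows from Lemmas~\ref{lem:reduce} and~\ref{lem:reflect}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
For these $c$ we have $f_c(n)/n=\Phi(c,n)+o(1)$. By \eqref{eq:base}, the first term of \eqref{eq:Phi} is at most $\lambda$ when $q\ge k+3$, and the second is at most $\lambda$ when $p\ge2k+6$. So $\Phi(c,\cdot)$ takes finitely many values, and it equals $\lambda$ at all large factorials. Each value is taken infinitely often, because $n$ and $n+p!$ have the same $q$ and $p$.
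\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
For $n\ge M\log^2M$, use Theorem~\ref{thm:exact} and $q=O(\log n)$. For smaller $n$, the error in Lemma~\ref{lem:reduce} with $K=5$ is $o(M^2/n)$. With $k=\floor{n/M}\to\infty$, both $M/(k+1)$ and $n/((k+1)(k+2))$ are asymptotic to $M^2/n$. Now apply Corollary~\ref{cor:dixmier} and Proposition~\ref{prop:constructions}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
Put $P=Q+x$, and let $\theta^*$ be the claimed value. Direct calculation gives
\begin{align}
 \frac1P\Bigl(2M-\frac n{P-1}\Bigr)\le\frac MQ&\iff\frac nM\ge Q-1-\frac{x(x-1)}Q,\label{eq:th1}\\
 M-\frac n{Q-1}\le\frac MQ&\iff\frac nM\ge Q-1-\frac{Q-1}Q.\label{eq:th2}
\end{align}
There are infinitely many $n$ with $\snd(n)\ge Q$ and $P\nmid n$. For such $n$, let $n/M$ tend to a limit slightly below $\theta^*$. Then either Proposition~\ref{prop:constructions}(b) or the first interval of $R_{Q-2}$ gives $F(M,n)\ge M/Q+\delta n$ for some fixed $\delta>0$. Hence $\theta_Q\ge\theta^*$.

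Conversely, let $\snd(n)\ge Q$ and $M\le n/\theta^*$. If $M\le n/(Q-1)$, then Corollary~\ref{cor:dixmier} and Lemma~\ref{lem:reduce} give $F(M,n)\le M/Q+o(n)$. Otherwise $\theta^*<Q-1$, so $x\ge2$ and $Q\ge8$. Proposition~\ref{prop:upper} then applies with $t=M$ and $k=Q-2\ge6$. Each of $M/q$, $T$ and $3M/(4k)$ is at most $M/Q$. So is $\phi(p)$, by $p\ge P$, \eqref{eq:mono} and \eqref{eq:th1}. So is $M-n/(k+1)$, by \eqref{eq:th2}. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\subsection{Remarks}

\begin{remark}[Small $k$]\label{rem:fail}
The formula of Theorem~\ref{thm:main}(i) fails at some $c$ for each $k\in\{2,3,4,5\}$. In each row below, the set shown has a limiting density in $[1,cn]$, measured relative to $n$, that exceeds $\Phi(c,n)$.
\begin{center}
\begin{tabular}{@{}ccllcc@{}}
\toprule
$k$ & $c$ & $n$ & set & density & $\Phi(c,n)$\\
\midrule
2 & $2/5$ & large factorials & $R_5$ & $1/10$ & $1/12$\\
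3 & $2/7$ & large factorials & $R_7$ & $3/56$ & $1/20$\\
4 & $7/30$ & $\snd(n)=11$ & Proposition~\ref{prop:constructions}(b), $P=11$ & $2/55$ & $1/30$\\
5 & $4/21$ & $\snd(n)=13$ & Proposition~\ref{prop:constructions}(b), $P=13$ & $9/364$ & $1/42$\\
\bottomrule
\end{tabular}
\end{center}
\end{remark}

\begin{remark}[The classes $\snd(n)=q$]
Problem~9.1 of~\cite{Ma26} asks whether $f_c(n)/n$ converges along $\snd(n)=q$. In general it does not. For $c=7/100$ and $q=16$, Theorem~\ref{thm:main}(i) gives three different limits, according as $p=17$, $p=19$ or $p\ge23$. For $c=2/3$ and $q=4$, parts (ii) and (iv) give the limit $1/4$, which is the value suggested by the computations in~\cite{Ma26}.
\end{remark}

\section{Open problems}\label{sec:open}

The sets $R_m\cup\{0\}$ are proportionally modular semigroups in the sense of~\cite{RGGU}. They contain all the sets of Proposition~\ref{prop:constructions}. The multiples of $q$ lie in $R_{\floor{n/q}}$. The set in (b) lies in $R_{(an-1)/P}$, where $1\le a<P$ and $an\equiv1\pmod P$. This suggests a single answer for all $c$.

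\begin{conjecture}
For every $0<c\le1/2$,
\[
 f_c(n)=\max_{1\le m<n}\card{R_m\cap[1,cn]}+o(n).
\]
\end{conjecture}

Theorem~\ref{thm:main} proves the conjecture in every case where it determines $f_c(n)/n$. The remaining cases have $2\le k\le8$.

\begin{problem}
Does the formula of Theorem~\ref{thm:main}(i) hold for $k=6,7,8$? By Remark~\ref{rem:fail}, no smaller value of $k$ can be added.
\end{problem}

\end{document}
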